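\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand\bZ{\mathbb Z}
\newcommand\bP{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\cM{\mathcal M}
\newcommand\cT{\mathcal T}
\newcommand\cG{\mathcal G}
\newcommand\fm{\mathfrak m}
\DeclareMathOperator\im{im}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\adj{adj}

\title{Realizing constant Jordan types in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carlson, Friedlander and Pevtsova asked which stable Jordan types belong to modules of constant Jordan type for $\bZ/p\times\bZ/p$. We answer this completely for $p=5$, the first open prime. For every $p\geq5$ we answer it for all types with two consecutive block sizes, and for all types of large multiplicity whose block sizes form an interval. For example, when $p=7$ a nonzero type $a[3]+b[4]$ occurs exactly when $49\mid a+b$ and $a,b\geq6$.

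The answer involves a new obstruction. If the block sizes satisfy a ballot condition, then the number of non-free blocks is divisible by $p^2$. In particular, the restrictions proposed by Rickard and Suslin are not the only ones. We find the obstruction by viewing a module as a pencil of $p$-differentials, discarding the free summands, and taking a determinant of what remains.
\end{abstract}

\section{Introduction}

Let $E=\bZ/p\times\bZ/p$, let $k$ be algebraically closed of characteristic $p$, and write $kE=k[x,y]/(x^p,y^p)$, with radical $\fm$. Carlson, Friedlander and Pevtsova~\cite{CFP} observed that every nonzero combination $\alpha x+\beta y$ acts on $\fm^{p-2}/\fm^{p+1}$ with the same Jordan type
$$2[2]+(p-2)[3],$$
where $[l]$ denotes a block of size $l$. A finite-dimensional module with this kind of uniformity has \emph{constant Jordan type}. Deleting the blocks of size $p$ leaves its \emph{stable type} $\sum_{l<p}a_l[l]$, and we say that this stable type \emph{occurs}. Its \emph{support} is $\{l:a_l\neq0\}$, and we put $N=\sum_{l<p}a_l$. For $p\leq3$ every stable type occurs. For $p\geq5$ examples without blocks of size $1$ or $p-1$ are scarce, which prompts two questions.

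\begin{question}[{\cite[\S9]{CFP}}]\label{q.which}
Which stable types occur?
\end{question}

\begin{question}\label{q.only}
Suslin asked whether a block of size $l$, with $1<l<p$, forces a block of size $l-1$ or $l+1$. Rickard conjectured that if there is no block of size $l$, then $p$ divides the number of larger blocks. (See \cite{CFP,BensonRickard,Book}.) Are there restrictions beyond these two?
\end{question}

Benson~\cite{BensonOne} showed that a single block $[l]$ with $2\leq l\leq p-2$ does not occur, and Baland~\cite{Baland} restricted the types with two blocks. The closest earlier result is Benson's proof~\cite{BensonRickard} of Rickard's conjecture for $l=1$. Together with its reflection under $[l]\leftrightarrow[p-l]$, it gives $p\mid N$ whenever $a_1=a_{p-1}=0$. On the side of constructions, Benson and Pevtsova~\cite{BP} built modules of stable type $s[1]$ from vector bundles, and Carlson and Friedlander~\cite{CF} studied Question~\ref{q.which} for virtual modules. We know of no earlier answer to Question~\ref{q.which} for any $p\geq5$.

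Assume from now on that $p\geq5$. Our main result is:

\begin{theorem}\label{thm.two}
Let $2\leq n\leq\frac{p-1}2$. Put $q=p$ if $n=2$ and $q=p^2$ if $n\geq3$. A nonzero stable type $a[n]+b[n+1]$ occurs if and only if
$$q\mid a+b,\qquad a\geq n(n-1),\qquad
b\geq\begin{cases}(n-1)(p-n),& n<\frac{p-1}2,\\ n(n-1),& n=\frac{p-1}2.\end{cases}$$
\end{theorem}

Taking syzygies exchanges $[l]$ with $[p-l]$, so this covers all $2\leq n\leq p-3$. The congruence modulo $p^2$ is an instance of a general obstruction, which answers Question~\ref{q.only}:

\begin{theorem}\label{thm.ballot}
Suppose that a stable type occurs, and that for every $j$ its support contains at most half of $\{1,\dots,j\}$ and at most half of $\{j,\dots,p-1\}$. Then $p^2\mid N$.
\end{theorem}

When the support has no gaps, this obstruction is sharp:

\begin{theorem}\label{thm.interval}
Consider a stable type with support $\{c,c+1,\dots,d\}$, where $c<d$. If $c=1$ or $d=p-1$, then it occurs. Otherwise put
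$$q=\begin{cases}p^2,& d\leq2c-2\ \text{ and }\ p-c\leq2(p-d)-2,\\ p,&\text{else}.\end{cases}$$
If the type occurs then $q\mid N$, and the converse holds when $a_c,\dots,a_d\geq4p^2$.
\end{theorem}

At the first open prime nothing is left over:

\begin{theorem}\label{thm.five}
Let $p=5$. A nonzero stable type occurs if and only if:
\begin{itemize}
\item $a_2>0$ implies $a_1+a_3>0$, and $a_3>0$ implies $a_2+a_4>0$; and
\item if $a_1=a_4=0$, then $a_2,a_3\geq2$ and $5\mid a_2+a_3$.
\end{itemize}
\end{theorem}

By restriction, our necessary conditions hold for every finite group of $p$-rank at least $2$. We do not settle Question~\ref{q.which} in full for $p\geq7$: supports with gaps remain open in general, as do small multiplicities with three or more sizes.

The method resembles a device in a different subject. To compute twisted $\mathrm{tmf}$-cohomology, Johnson-Freyd~\cite{JF} treats a pencil $\mathcal P+\epsilon r$ of twisted Steenrod operations as a family of $3$-differentials. He discards the free summands and uses the functoriality and multiplicativity of the cohomology that remains. In Section~\ref{sec.pencils} we treat a pencil $t+\epsilon y$ of $p$-differentials in a similar way, but we take $\epsilon$ infinitesimal and remember how $y$ acts after the free summands are gone. This action has a determinant, defined only up to some precision. Section~\ref{sec.det} converts that precision into obstructions. Section~\ref{sec.construct} builds modules which meet them, and Section~\ref{sec.assemble} completes the proofs.

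\subsection{Notation}

The letter $K$ denotes a field of characteristic $p$. We write
$$R=K[\epsilon]/(\epsilon^p),\qquad \Lambda=R[\theta]/(\theta^p),\qquad \cO=K[[t]],$$
and a subscript $R$ means $-\otimes_KR$. The adjugate of a matrix $A$ is $\adj A$. The stable category of a self-injective algebra is its module category modulo the maps that factor through projectives, and $\Omega$ is the syzygy functor.

\section{Pencils of $p$-differentials}\label{sec.pencils}

\subsection{Cohomology of a pencil}

A \emph{$p$-complex} is a finite-dimensional $K[t]/(t^p)$-module $M$. Its \emph{cohomology} consists of the spaces
$$H^l(M)=\frac{\ker t^l+\im t}{\ker t^{l-1}+\im t},\qquad 1\leq l<p.$$
These are functorial, they vanish on free modules, and $\dim H^l(M)$ counts the blocks of size $l$. They are the multiplicity spaces of the semisimplification used in \cite[Appendix A]{JF}. Up to a twist they are also the fibres of the bundles $\mathcal F_l$ of~\cite{BP}.

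A \emph{pencil} $(M,y)$ is a $p$-complex with an endomorphism $y$. Since $(t+\epsilon y)^p=t^p$ over $R$, we may make $M_R$ into a $\Lambda$-module by setting
$$\theta=t+\epsilon y.$$
Call the pencil \emph{steady} if $M_R$ is a direct sum of modules $R[\theta]/(\theta^l)$. Reducing modulo $\epsilon$ shows that the exponents $l$ are then the block sizes of $t$.

The derivative $\partial=d/d\epsilon$ acts on $M_R$, and $\partial\theta^l-\theta^l\partial=l\theta^{l-1}y$. If $\theta^lw=0$, then $\theta^{l-1}(l\,yw+\theta\partial w)=0$. Therefore $y$ acts by zero on cohomology:
\begin{equation}\label{eq.zero}
y\ker\theta^l\subset\ker\theta^{l-1}+\theta M_R\qquad(1\leq l<p).
\end{equation}

\begin{lemma}\label{lem.jordan}
Let $M$ be a $kE$-module of constant Jordan type. Then $t=x+\lambda y$ has a Jordan basis on $M[\lambda]$ over $k[\lambda]$. Over $K=k(\lambda)$, the pencil $(M\otimes K,y)$ is steady.
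\end{lemma}

\begin{proof}
For $1\leq l\leq p$, the $k[\lambda]$-module $(\ker t\cap\im t^{l-1})/(\ker t\cap\im t^l)$ is free and commutes with specialization \cite[Proposition 2.1]{BP}. Represent a basis by elements $t^{l-1}w$ with $t^lw=0$. The vectors $t^iw$ form a Jordan basis in every fibre, hence over $k[\lambda]$. For the second claim, extend scalars along $k[\lambda]\to R$, $\lambda\mapsto\lambda+\epsilon$.
\end{proof}

\subsection{Discarding the free summands}

The endomorphism $y$ may mix the free and non-free summands of $M$. Nevertheless we lose nothing by passing to the stable category.

\begin{lemma}\label{lem.stable}
Suppose that a stable isomorphism $M\cong M'$ carries the stable class of $y$ to that of $y'$. If $(M,y)$ is steady, then so is $(M',y')$.
\end{lemma}

\begin{proof}
Let $\Phi(M)=M_R[s]$, with $\theta$ acting as $t+\epsilon s$. The functor $\Phi$ takes free $K[t]/(t^p)$-modules to free $\Lambda$-modules. It therefore descends to a functor into the stable category of all $\Lambda$-modules. The exact sequence
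$$0\to\Phi(M)\xrightarrow{\ s-y\ }\Phi(M)\to M_R\to0$$
exhibits $M_R$ as the cone of $s-\Phi(y)$ in that category. So $M_R$ and $M'_R$ are stably isomorphic. By Krull--Schmidt they differ only in their free summands.
\end{proof}

A \emph{triple} $(V,W,Y)$ consists of a free $\cO$-module $V$ of finite rank, a submodule $W$ with $t^{p-1}V\subset W\subset tV$, and an endomorphism $Y$ of $V$ preserving $W$. It determines a pencil $(V/W,Y)$ without free summands, whose number of blocks is the rank of $V$. We call the triple \emph{steady} if this pencil is. Its \emph{syzygy} is the triple $(W,t^pV,Y)$, in which each block size $l$ is replaced by $p-l$.

The syzygy of a steady triple is steady. Indeed, $(V/t^pV)_R$ is free over $\Lambda$, by Nakayama's lemma and a dimension count. Hence $(W/t^pV)_R$ is a syzygy of $(V/W)_R$ over $\Lambda$.

Now let $M$ be a $kE$-module of constant Jordan type, and take $K=k(\lambda)$ and $t=x+\lambda y$. A \emph{model} of $M$ is a triple together with a stable isomorphism $V/W\cong M\otimes K$ that carries the stable class of $Y$ to that of $y$. Every model has rank $N$, and is steady by Lemmas~\ref{lem.jordan} and~\ref{lem.stable}.

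\begin{lemma}\label{lem.models}
Any two models are related by an isomorphism, followed by a sequence of changes $Y\mapsto Y+z$ in which $z$ has rank one and satisfies
$$zV\subset W\qquad\text{or}\qquad zW\subset t^pV.$$
Each such change takes a model to a model.
\end{lemma}

\begin{proof}
A stable isomorphism between modules without free summands comes from an isomorphism. This lifts to an isomorphism of the pairs $(V,W)$, since $W\subset tV$. So suppose that the two models share $(V,W)$.

An endomorphism of $V/W$ is stably zero exactly when it factors through the projective cover $V/t^pV$. The lifts to $V$ of such endomorphisms are the sums of maps of the two displayed kinds. In a basis of $V$ adapted to $W$, each kind is defined by conditions on individual matrix entries. So each kind is additively generated by maps of rank one.
\end{proof}

\section{A determinant and its obstructions}\label{sec.det}

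\subsection{Gluing the determinant}

For a triple of rank $N$, define $\delta_Y(\epsilon)\in K[\epsilon]$ to be the coefficient of $t^N$ in
$$\det(t+\epsilon Y)\in\cO[\epsilon].$$
Here $\epsilon$ is a polynomial variable, and $\delta_Y(0)=1$. Adding a rank-one map $z$ to $Y$ changes the determinant by $\epsilon\,\tau(z)$, where
$$\tau(z)=\tr\bigl(z\adj(t+\epsilon Y)\bigr).$$
For $1\leq r\leq\infty$, call the triple \emph{$r$-rigid} if $\tau(z)\in(t^{N+1},\epsilon^r)$ whenever $zV\subset W$. We read $\epsilon^\infty$ as $0$.

\begin{proposition}\label{prop.glue}
Let $M$ have constant Jordan type. Suppose that every model of $M$, and the syzygy of every model, is $r$-rigid. Then
$$(1+\eta)^N\equiv1\pmod{\eta^{r+1}}\quad\text{in }k[\eta].$$
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.models}, $\delta_Y$ is independent of the model modulo $\epsilon^{r+1}$. We compute it in the two standard charts of $\bP^1$.

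Choose a Jordan basis for $t$ over $k[\lambda]$, delete the free blocks, and lift the remaining part of the matrix of $y$. This gives a model in which $Y$ has entries in $k[\lambda][t]$. Write $\delta\in k[\lambda][\epsilon]$ for its $\delta_Y$.

Do the same with $t'=\lambda^{-1}x+y=t/\lambda$ over $k[\lambda^{-1}]$, lifting $x$ to a matrix $X$ over $k[\lambda^{-1}][t']$. The coefficient $\delta'$ of $(t')^N$ in $\det(t'+\epsilon X)$ lies in $k[\lambda^{-1}][\epsilon]$. Since $y=(t-x)/\lambda$, the matrix $Y'=(t-X)/\lambda$ gives another model of $M$. Moreover
$$t'+\frac\eta\lambda X=\frac{1+\eta}{\lambda}\left(t-\frac{\lambda\eta}{1+\eta}\,Y'\right).$$
Take determinants, extract the coefficient of $(t')^N$, and replace $\delta_{Y'}$ by $\delta$:
$$\delta'\!\left(\frac\eta\lambda\right)\equiv(1+\eta)^N\,\delta\!\left(\frac{-\lambda\eta}{1+\eta}\right)\pmod{\eta^{r+1}}.$$
The left side is $1$ plus terms involving negative powers of $\lambda$. The right side is $(1+\eta)^N$ plus terms involving positive powers of $\lambda$. Compare the coefficients of $\lambda^0$.
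\end{proof}

The cases $r=1$, $r=p$ and $r=\infty$ give $p\mid N$, $p^2\mid N$ and $N=0$ respectively. As a first example, suppose that $a_1=0$. Then $W\subset t^2V$, and $\tau(z)\equiv t^{N-1}\tr z$ modulo $\epsilon$, so every model is $1$-rigid. The same holds for the syzygies if $a_{p-1}=0$. We recover the consequence of~\cite{BensonRickard} quoted earlier:
\begin{equation}\label{eq.benson}
a_1=a_{p-1}=0\quad\Longrightarrow\quad p\mid N.
\end{equation}

\subsection{Divisibility by $p^2$}

The next lemma concerns the span of $\ker\theta$ and its derivatives. This is an infinitesimal version of the generic kernel of Carlson, Friedlander and Suslin~\cite{CFS}.

\begin{lemma}\label{lem.ballot}
Let $(M,y)$ be a steady pencil without free summands. Suppose that for every $j$, at most half of the numbers $1,\dots,j$ are block sizes. Then $\ker\theta\subset tM_R$.
\end{lemma}

\begin{proof}
Let $l_1<\dots<l_h$ be the block sizes, and let $b_1<b_2<\cdots$ be the positive integers that are not block sizes. The hypothesis says that $b_m<l_m$ for $m\leq h$. Put
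$$Z_m=\ker\theta\cap\theta^{l_m-1}M_R,\qquad U_m=\sum_{j\geq0}\partial^jZ_m,$$
and $Z_{h+1}=U_{h+1}=0$. Note that $Z_1=\ker\theta$.

Applying $\theta^{l_m-1}$ to \eqref{eq.zero} gives $yZ_m\subset\ker\theta\cap\theta^{l_m}M_R=Z_{m+1}$. For $v\in Z_m$ we have $\theta\partial^jv=-j\,\partial^{j-1}yv$. Hence $\theta U_m\subset U_{m+1}$.

We claim that $U_m\subset\theta^{b_m}M_R$, and argue by descending induction. Write $b=b_m$. Since $\theta U_m\subset U_{m+1}\subset\theta^{b+1}M_R$, we have
$$U_m\subset\theta^bM_R+\ker\theta.$$
If $v\in U_m\cap\theta^bM_R$, then $\partial v$ lies in both $U_m$ and $\theta^{b-1}M_R$. So it lies in
$$\theta^bM_R+(\ker\theta\cap\theta^{b-1}M_R),$$
which equals $\theta^bM_R$ because there are no blocks of size $b$. Thus $U_m\cap\theta^bM_R$ is closed under $\partial$. It contains $Z_m$ because $b<l_m$, so it is all of $U_m$.

Finally, let $v=\sum_{j<p}v_j\epsilon^j\in\ker\theta$. Each $\partial^jv$ lies in $U_1\subset\theta M_R$. Reducing modulo $\epsilon$ gives $j!\,v_j\in tM$.
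\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.ballot}]
Every model, and every syzygy of a model, is a steady triple whose pencil satisfies the hypothesis of Lemma~\ref{lem.ballot}. By Proposition~\ref{prop.glue}, it suffices to show that any such triple $(V,W,Y)$ is $p$-rigid. Put $M=V/W$ and work over $R$, with $\theta=t+\epsilon Y$. This operator is invertible over $R((t))$.

Filtering by powers of $\epsilon$ shows that $V_R/\theta V_R$ has $K$-dimension $pN$. So does its quotient $M_R/\theta M_R$, by steadiness. Thus the two are equal, and $W_R\subset\theta V_R$. The submodule $\theta^{-1}W_R\subset V_R$ maps into $\ker\theta\subset M_R$. Since $W\subset tV$, Lemma~\ref{lem.ballot} gives
$$\theta^{-1}W_R\subset tV_R.$$
In particular, $\tr(\theta^{-1}z)\in tR[[t]]$ whenever $zV\subset W$.

Next, filter $M_R/\theta M_R$ by the images of the submodules $\ker\theta^l$. The graded pieces are free over $R$, of total rank $N$. By \eqref{eq.zero}, $t=\theta-\epsilon Y$ acts on them by zero. So the $R[[t]]$-module $V_R/\theta V_R$ has a triangular presentation with $N$ copies of $t$ on the diagonal. Its Fitting ideal is therefore $(\det\theta)=(t^N)$. We conclude that
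$$\tau(z)=\det\theta\cdot\tr(\theta^{-1}z)\in t^{N+1}R[[t]].\qedhere$$
\end{proof}

\subsection{Lower bounds for two block sizes}

A nonzero stable type that occurs cannot have all of its models and their syzygies $\infty$-rigid. With only two block sizes, the failure of rigidity requires many blocks of each size.

\begin{proposition}\label{prop.bounds}
Let $2\leq n\leq p-3$. Let $(V,W,Y)$ be a steady triple of type $a[n]+b[n+1]$ which is not $\infty$-rigid. Then
$$a\geq n(n-1)\qquad\text{and}\qquad b\geq(n-1)(p-n).$$
\end{proposition}

\begin{proof}
Put $u=Y/t$ and $V'=t^{-n}W$. The steadiness of the triple and of its syzygy gives
$$\theta^{n+1}V_R\subset W_R,\qquad\theta^{p-n}W_R\subset t^pV_R.$$
Both exponents are less than $p$, so no binomial coefficient vanishes when we expand in $\epsilon$. Hence
$$u^jV\subset t^{-1}V'\quad(0\leq j\leq n+1),\qquad u^jV'\subset V\quad(0\leq j\leq p-n).$$
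Define lattices $L_j$, for $j\in\bZ$, by $L_{j+p+1}=t^{-1}L_j$ and
\begin{align*}
L_j&=V'+uV'+\dots+u^jV'&&(0\leq j<p-n),\\
L_{p-n+j}&=V+uV+\dots+u^jV&&(0\leq j\leq n).
\end{align*}
They form an increasing chain with $uL_j\subset L_{j+1}$.

Choose a basis of $V$ adapted to the flag $tV=L_{-n-1}\subset\dots\subset L_{p-n}=V$. Each basis vector $w$ has a \emph{level} $\nu(w)\in[-n,p-n]$, the least $j$ with $w\in L_j$. Since $W=t^nL_0$, the vector $w$ generates a block of size $l(w)=n$ if $\nu(w)\leq0$, and of size $l(w)=n+1$ otherwise. If the entry of $1+\epsilon u$ from $w_1$ to $w_2$ has $t$-adic valuation $v$, then
\begin{equation}\label{eq.step}
\nu(w_2)-(p+1)v\leq\nu(w_1)+1.
\end{equation}

The map $\tau$ is $\cO$-linear. So rigidity fails for some $z$ that sends one basis vector $w$ to $t^{l(w')}w'$ and kills the others. We have $\tau(z)=t^{N-1}\tr(z\adj(1+\epsilon u))$. Expand the relevant cofactor of $1+\epsilon u$ as a sum over permutations. Some term must have valuation at most $1-l(w')$. That term is a product of entries along a path from $w'$ to $w$ and along some cycles, which together visit each basis vector once.

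Follow the path, and record at each vertex its level minus $p+1$ times the valuation accumulated so far. By \eqref{eq.step}, this quantity rises by at most $1$ at each step. If the path has total valuation $-e$, the quantity therefore takes every integer value from $\nu(w')$ to $\nu(w)+e(p+1)$. Likewise, a cycle of total valuation $-e<0$ contains at least $e$ vectors of each level.

The numbers $e$ for the path and the cycles add up to at least $l(w')-1$. So in each residue class modulo $p+1$, the number of basis vectors with level in that class is at least the number of integers of that class in
$$\bigl[\nu(w'),\ \nu(w)+(l(w')-1)(p+1)\bigr].$$
Recall that $\nu(w)\geq-n$. If $l(w')=n$, then $\nu(w')\leq0$, and this interval contains $[0,(n-1)p-1]$. If $l(w')=n+1$, it contains the translate of $[0,(n-1)p-1]$ by $p+1$. Of these $(n-1)p$ integers, exactly $(n-1)(p-n)$ are congruent to one of $1,\dots,p-n$. The other $n(n-1)$ are congruent to one of $-n,\dots,0$.
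\end{proof}

\section{Constructing modules}\label{sec.construct}

\subsection{From families to modules}

It is enough to build a module that is allowed to vary with the point $[\alpha:\beta]$, provided that it varies through the Frobenius map. The following is a variant of the realization theorem of~\cite{BP}, with the same idea of proof.

\begin{lemma}\label{lem.family}
Let $\cM$ be a vector bundle on $\bP^1$ with commuting endomorphisms $x,y$ satisfying $x^p=y^p=0$. There is a $kE$-module $M$ such that, for all $(\alpha,\beta)\neq0$, the operator $\alpha x+\beta y$ has the same stable Jordan type on $M$ as on the fibre $\cM_{[\alpha^p:\beta^p]}$.
\end{lemma}

\begin{proof}
After a twist, $\cM$ is a sum of line bundles of nonnegative degree. The spaces $A=\Gamma(\cM(-1))$ and $B=\Gamma(\cM)$ are $kE$-modules. The two homogeneous coordinates give module maps $m_1,m_2:A\to B$. For each point $\mu=[\mu_1:\mu_2]$ there is an exact sequence
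$$0\to A\xrightarrow{\ \mu_2m_1-\mu_1m_2\ }B\to\cM_\mu\to0.$$

Give $kE$ the coproduct for which $x$ and $y$ are primitive. Then restriction along $t\mapsto\alpha x+\beta y$ is a monoidal triangulated functor of stable categories. It takes $\Omega^2k$ to $k$. It takes the two polynomial generators $\zeta_1,\zeta_2:\Omega^2k\to k$ of the cohomology ring to $\alpha^p$ and $\beta^p$, up to a common nonzero scalar \cite[\S4]{BP}. Let $M$ be the cone of
$$\zeta_2\otimes m_1-\zeta_1\otimes m_2:\ \Omega^2k\otimes A\to B.$$
Its restriction is the cone of $\beta^pm_1-\alpha^pm_2$, which is $\cM_{[\alpha^p:\beta^p]}$.
\end{proof}

\subsection{Two block sizes}

\begin{proposition}\label{prop.construct}
Let $2\leq n\leq p-3$, and let $q\geq(n-1)p$ be a power of $p$. Suppose that $q$ divides $N=a+b$, that $a\geq n(n-1)$, and that $b\geq(n-1)(p-n)$. Then $a[n]+b[n+1]$ occurs.
\end{proposition}

\begin{proof}
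Let $S=k[x,y]$, graded by degree. In this proof put
$$\theta=\alpha x+\beta y,\qquad g=(\alpha x)^N-(-\beta y)^N.$$
Since $q\mid N$, the form $g$ is divisible by $\theta^q$. The forms $\theta^p$, $g$ and $g/\theta^p$ are nonzero, and their coefficients are homogeneous polynomials in $(\alpha^p,\beta^p)$. They therefore define families over the line with coordinate $\mu=[\alpha^p:\beta^p]$.

Because $q\geq(n-1)p$, we have an inclusion of vector bundles on this line
$$(g/\theta^p)\,S_{p-n}\ \subset\ \theta^{p(n-2)}S_{N-n-p(n-2)}\ \subset\ S_{N-n}.$$
Vector bundles on $\bP^1$ split. So between the first two there is a subbundle $P$ of any rank $\rho$ with
\begin{equation}\label{eq.range}
p-n+1\leq\rho\leq N-n-p(n-2)+1.
\end{equation}
Define families of graded ideals $J\subset I\subset S$ by the following table, in which $1\leq i\leq n-2$:
$$\begin{array}{c|c|c|c}
\text{Degree}&I&J&\dim I/J\\\hline
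<N-n&0&0&0\\
N-n&P&0&\rho\\
N-1-i&(\theta^{p(i-1)})&0&N-i-p(i-1)\\
N-1&S&0&N\\
N&S&(x^N,y^N)&N-1\\
N+i&S&(x^N,y^N,\theta^{p(n-1-i)})&p(n-1-i)-i-1\\
\geq N+n-1&S&S&0
\end{array}$$
To check the dimensions, fix $\mu$ and choose $f\in\{x^N,y^N\}$ not divisible by $\theta$. Then $(x^N,y^N)=(f,g)$. The ideal in the row for $N+i$ is the complete intersection $(f,\theta^{p(n-1-i)})$. Thus $\cM=I/J$ is a vector bundle. Pairing the row for $N-1-i$ with the row for $N+(n-1-i)$, we find that its rank is
\begin{equation}\label{eq.rank}
nN+\rho-1+(n-2)(p-n).
\end{equation}

We claim that
$$(x,y)^{n+1}I\subset J\subset\theta^nI+(f).$$
For the first inclusion, an element of $I$ of degree $N-1-i$, with $1\leq i\leq n-1$, is divisible by $\theta^{p(i-1)}$. Multiplying by a form of degree $n+1$ moves it to degree $N+n-i$, where $J$ contains all multiples of $\theta^{p(i-1)}$. Elements of higher degree land where $J=S$.

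For the second inclusion there are three things to check.
\begin{itemize}
\item We have $g=\theta^n\cdot(g/\theta^p)\theta^{p-n}\in\theta^nP$.
\item For $1\leq i\leq n-2$, take a multiple of $\theta^{pi}$ of degree $N+n-1-i$. Dividing it by $\theta^n$ gives a multiple of $\theta^{p(i-1)}$ of degree $N-1-i$, which lies in $I$.
\item For $j\geq N+n-1$ we have $S_j\subset\theta^nS_{j-n}+(f)$, because $S/(f,\theta)$ vanishes in degrees at least $N$.
\end{itemize}

The first inclusion shows that $x^p=y^p=0$ on $\cM$. The module $I/(f)$ has finite codimension in $S/(f)$, so it is free of rank $N$ over $k[\theta]$. The two inclusions now show that $\theta$ has exactly $N$ blocks on $\cM_\mu$, each of size $n$ or $n+1$. By \eqref{eq.rank}, the number of size $n+1$ is $\rho-1+(n-2)(p-n)$, for every $\mu$. As $\rho$ runs through \eqref{eq.range}, this number takes every value from $(n-1)(p-n)$ to $N-n(n-1)$. Choose $\rho$ so that it equals $b$, and apply Lemma~\ref{lem.family}.
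\end{proof}

For $n=2$ and $N=p$, this is the module $\fm^{p-2}/\fm^{p+1}$ with which we began.

\section{Assembling the answer}\label{sec.assemble}

\begin{proof}[Proof of Theorem~\ref{thm.two}]
Put $n'=p-1-n$, so that $n\leq n'\leq p-3$ and $n'\equiv n\pmod 2$. Suppose that the type occurs. Then $q\mid a+b$, by \eqref{eq.benson} if $n=2$ and by Theorem~\ref{thm.ballot} if $n\geq3$.

Since $N\neq0$, Proposition~\ref{prop.glue} provides a model or a syzygy of a model which is not $\infty$-rigid. The syzygies have type $b[n']+a[n'+1]$. So Proposition~\ref{prop.bounds} gives one of
\begin{align*}
\text{(A)}\quad&a\geq n(n-1)\ \text{ and }\ b\geq(n-1)(n'+1),\\
\text{(B)}\quad&b\geq n'(n'-1)\ \text{ and }\ a\geq(n'-1)(n+1).
\end{align*}
If $n'\geq n+2$, then (B) implies (A). If $n'=n$, then each implies $a,b\geq n(n-1)$. These are the stated bounds.

Conversely, if (A) holds and $q\mid a+b$, then Proposition~\ref{prop.construct} realizes the type. It remains to consider $n'=n$ and $a,b\geq n(n-1)$. Since $a+b\geq q>2n^2-4$, one of $a,b$ is at least $n^2-1$. So (A) or (B) holds. In case (B), realize $b[n]+a[n+1]$ and apply $\Omega$.
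\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.interval}]
Suppose first that $c=1$. For $1\leq l\leq d$, let $M_l$ be the space of binary forms of dimension $a_l+\dots+a_d$. Let $x$ and $y$ map $M_{l+1}$ to $M_l$ by multiplication by $x^{a_l}$ and $x^{a_l-1}y$, and let both kill $M_1$. They commute, and every nonzero combination is injective on each $M_{l+1}$. So $\bigoplus_lM_l$ has the required type. The case $d=p-1$ follows by applying $\Omega$.

Now let $2\leq c<d\leq p-2$. The two inequalities defining $q=p^2$ are exactly the hypothesis of Theorem~\ref{thm.ballot}. Together with \eqref{eq.benson}, this proves necessity.

For sufficiency, suppose first that $p^2\mid N$, that $a_c\geq p^2$, and that the other multiplicities are at least $3p^2$. By Proposition~\ref{prop.construct}, $a[n]+b[n+1]$ occurs whenever $c\leq n<d$, $a,b\geq p^2$ and $p^2\mid a+b$. This finishes the case $d=c+1$. Otherwise choose $p^2\leq b<2p^2$ with $p^2\mid a_c+b$, split off $a_c[c]+b[c+1]$, and induct on $d-c$.

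Finally, suppose that $q=p$. After applying $\Omega$ if necessary, $d\geq2c-1$. The module $\fm^{p-c}/\fm^{p+c-1}$ has constant Jordan type \cite[\S2]{CFP}. It has one $x$-block for each of $1,y,\dots,y^{p-1}$, and their sizes lie between $c$ and $2c-1$. Splitting off fewer than $p$ copies of its type makes $N$ divisible by $p^2$, and leaves every multiplicity at least $3p^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.five}]
Break the support into maximal intervals. An interval containing $1$ or $4$ is realized with any multiplicities, by Theorem~\ref{thm.interval} or by sums of $k$ or of $\Omega k$. The interval $\{2,3\}$ is settled by Theorem~\ref{thm.two}. Up to applying $\Omega$, it remains to exclude $a_2>0$ with $a_1=a_3=0$. This is an instance of Suslin's question.

Regard $\theta=\alpha x+\beta y$ as a twisted endomorphism of the trivial bundle with fibre $M$ on $\bP^1$, and put
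$$\cG=\ker\theta^2/(\ker\theta^2\cap\im\theta^2).$$
In the Jordan bases of Lemma~\ref{lem.jordan}, $\cG$ is the sum of the blocks of size $2$. So $\cT=\cG/\theta\cG$ is a vector bundle of rank $a_2$, and $\theta\cG\cong\cT(-1)$. The computation that proved \eqref{eq.zero}, carried out in each chart with $d/d\lambda$ in place of $\partial$, shows that $x$ and $y$ act by zero on $\cT$.

They therefore induce maps $\bar x,\bar y:\cT\to\cT(-1)$ with $\alpha\bar x+\beta\bar y=\mathrm{id}_{\cT}$. But both maps vanish on a line bundle summand of $\cT$ of maximal degree. This is a contradiction.
\end{proof}

\end{document}
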